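\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Gam}{\varGamma}
\newcommand{\Lam}{\varLambda}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\begin{document}

\title[Counting well-rounded sublattices]{The remainder in the count of
well-rounded sublattices of rational planar lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We show that every rational planar lattice has
  $c_1x\log x+c_2x+\OO(x^{1/2}\log^3x)$ well-rounded sublattices of
  index at most $x$, and we give $c_1$ in closed form. Baake, Scharlau
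  and Zeiner had obtained the remainder $\OO(x^{3/4}\log x)$ for the
  square and the hexagonal lattice, and had asked whether the second
  term exists in general. We also prove that the remainder is
  $o(x^{1/2})$ for almost all $x$, and that it is not $o(x^{3/8})$.
  Under the Riemann hypothesis, we find an asymptotic formula for its
  mean square, which shows that $x^{3/8}$ is its true average order.
\end{abstract}

\maketitle

\section{Introduction}

Among the lattices in Euclidean space, the \emph{well-rounded} ones are
those whose shortest non-zero vectors do not lie in a hyperplane. They
include all lattices that give locally densest sphere
packings~\cite{Mar}, and they play a part in work on Minkowski's
conjecture~\cite{McM}. To measure how common they are, one fixes a
lattice $\Gam$, writes $a_\Gam(n)$ for the number of its well-rounded
sublattices of index $n$, and studies
\[
  A_\Gam(x)=\sum_{n\le x}a_\Gam(n)\qquad\text{and}\qquad
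  \Phi(s)=\sum_{n\ge1}a_\Gam(n)\,n^{-s}.
\]
In the plane, the count is largest when $\Gam$ is \emph{rational}, that
is, similar to a lattice with a rational Gram matrix. This is the case
considered here.

Fukshansky investigated the square lattice in~\cite{F1}. Following work
of K\"uhnlein~\cite{Kue}, he showed in~\cite{F2} that $A_\Gam(x)$ has
order $x\log x$ for all rational planar lattices. Baake, Scharlau and
Zeiner~\cite{BSZ} proved $A_\Gam(x)\sim c_1x\log x$ in this generality.
Their main results state that
\begin{equation}\label{eq:E}
  A_\Gam(x)=c_1x\log x+c_2x+E(x)
\end{equation}
with $E(x)\ll x^{3/4}\log x$ if $\Gam$ is the square or the hexagonal
lattice. We know of no later improvement; see also the
survey~\cite{BZ}. For these two lattices, the computations reported
in~\cite{BSZ} point to $E(x)\ll x^{1/2}$ or a little less. For other
rational lattices, it is posed there as an open question whether
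Eq.~\eqref{eq:E} holds with $E(x)=o(x)$.

We answer this question and lower the exponent from $3/4$ to $1/2$.
Theorem~\ref{thm:main} states that, for every rational planar lattice,
\begin{equation}\label{eq:intro1}
  E(x)\ll x^{1/2}\log^3x ,
\end{equation}
and it evaluates $c_1$. On average, the remainder is smaller. By
Theorem~\ref{thm:uncond}, one has $E(x)=o(x^{1/2})$ outside a set of
density zero, whereas $E(x)=o(x^{3/8})$ is false. These results are
unconditional. Under the Riemann hypothesis (RH) for $\zeta(s)$,
Theorem~\ref{thm:RH} gives
\begin{equation}\label{eq:intro2}
  \int_1^XE(x)^2\dd x\sim C_\Gam X^{7/4}\qquad\text{with }C_\Gam>0 .
\end{equation}
A proof of RH has very recently been announced by Alp\"oge;
see~\cite{Liu} for a written account. We nevertheless state RH as a
hypothesis where it is used.

The bound~\eqref{eq:intro1} misses the pointwise estimate
$\OO(x^{1/2})$ suggested in~\cite{BSZ} by the factor $\log^3x$, which we
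have not been able to remove. The series $\Phi$ behaves like an
$L$-function of degree four divided by $\zeta(2s)$. The exponent $1/2$
thus corresponds to that of Hardy and Littlewood in the divisor problem
for $\zeta(s)^4$, see~\cite[Ch.~XII]{Tit}, which to our knowledge has
not been lowered. Likewise, Eq.~\eqref{eq:intro2} is an analogue of the
mean square formulas of Tong~\cite{Tong}.\medskip

The paper is organised as follows. In Section~\ref{sec:geo}, we sort the
sublattices by their shape, so that each shape contributes an Epstein
zeta function. This idea is taken from~\cite{F2}. As in the related
decomposition of~\cite[Sec.~5]{BSZ}, finitely many Epstein zeta
functions suffice. Each is multiplied by a Dirichlet series over the
integer points of a sector. These series have no Euler product, and
their sharp boundary is the main analytic difficulty. They are studied
in Section~\ref{sec:sector}. Section~\ref{sec:asym} contains the proof
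of the asymptotic formula, and Section~\ref{sec:mean} treats the mean
square. Two appendices provide the required facts on the zeta functions
of Riemann and Epstein.

We write $s=\sigma+\ii t$. Implied constants may depend on $\Gam$ and on
an arbitrary $\eps>0$. The parameter $T$ is always large, and
$\|F\|_r=\bigl(T^{-1}\int_T^{2T}|F(\sigma+\ii t)|^r\dd t\bigr)^{1/r}$.
Estimates for negative $t$ follow by complex conjugation.

\section{Well-rounded sublattices of rational lattices}\label{sec:geo}

We place $\Gam$ in $\CC$ and scale it so that the Gram matrix
$\bigl(\begin{smallmatrix}a&b\\b&c\end{smallmatrix}\bigr)$ of a
positively oriented basis $u_1,u_2$ is integral with $\gcd(a,b,c)=1$. We
call $\Gam$ \emph{even} if $a$ and $c$ are even, and we put
\[
  d=ac-b^2,\qquad N=2d,\qquad J=\ii\sqrt d .
\]
From $\bar u_1u_2=b+J$ we get $Ju_1=-bu_1+au_2$ and $Ju_2=-cu_1+bu_2$.
Hence $\Gam$ is a $\ZZ[J]$-module, and quotients of its non-zero vectors
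lie in $\QQ(J)$. For coprime $p,q\in\NN$, let
\[
  \Gam_{p,q}=\{y\in\CC\mid (p+qJ)y\in\Gam\text{ and }(p-qJ)y\in\Gam\}.
\]

\begin{lemma}\label{lem:index}
  The set $\Gam_{p,q}$ is a lattice that contains $\Gam$ and depends only
  on $\gcd(p,N)$ and $\gcd(q,N)$. One has
  $[\Gam_{p,q}:\Gam]=\gcd(p^2+dq^2,2p\delta)$, where $\delta=2$ if $\Gam$
  is even and $pq$ is odd, and $\delta=1$ otherwise.
\end{lemma}

\begin{proof}
  The set depends only on the ideal $I=(p+qJ,p-qJ)$ of $\ZZ[J]$. This
  ideal contains $2p$ and $2qJ$, hence $2J$ and $2d$. Therefore
  $I=(2g,2J,p+qJ)$ with $g=\gcd(p,d)$. Now, $\gcd(p,N)$ determines $g$
  and is congruent to $p$ modulo $2g$, while $\gcd(q,N)$ is congruent to
  $q$ modulo $2$. So these two numbers determine $I$.

  The defining conditions are equivalent to $2py\in\Gam$ and
  $(p+qJ)y\in\Gam$. In coordinates, they say that four linear forms with
  coefficient vectors
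  \[
    (2p,0),\qquad(0,2p),\qquad(p-qb,-qc),\qquad(qa,p+qb)
  \]
  take integral values. By the Smith normal form, the index is the gcd
  of the $2\times2$ minors. This is $\gcd(p^2+dq^2,2p\delta)$ with
  $\delta=\gcd(qa,qc,p+qb,p-qb)$, a divisor of $2p$. An odd prime factor
  of $\delta$ would divide $p$, and then $a,b,c$. Finally, $\delta$ is
  even exactly when $a,c$ are even and $p,q$ are odd, in which case
  $\delta=2$.
\end{proof}

For $\alpha>0$, let $\sum^{(\alpha)}$ denote summation over $p,q\in\NN$
with $\alpha\le q/p\le3\alpha$, where terms with $q/p=\alpha$ or
$q/p=3\alpha$ have weight $\frac12$. We need the series
\[
  W_\alpha(s)=\sum\nolimits^{(\alpha)}(pq)^{-s},\qquad
  Z_\Lam(s)=\sum_{0\ne y\in\Lam}|y|^{-2s},\qquad
  \zeta_N(s)=\sum_{\gcd(m,N)=1}m^{-s}.
\]

\begin{prop}\label{prop:gen}
  For $\sigma>1$, one has
  \begin{equation}\label{eq:gen}
    \Phi(s)=\frac{G(s)}{\zeta_N(2s)}-H(s)\qquad\text{with}\qquad
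    G(s)=\sum_ja_jZ_{\Lam_j}(s)W_{\alpha_j}(s).
  \end{equation}
  The sum is finite, the numbers $a_j$ and $\alpha_j^2$ are rational, and
  the $\Lam_j$ are planar lattices with rational Gram matrices. The
  function $H$ is a constant multiple, possibly zero, of the Epstein
  zeta function of another such lattice.
\end{prop}

\begin{proof}
  Consider pairs $(v,w)$ of non-zero vectors of $\Gam$ with
  $v/w=e^{\ii\vartheta}$ and $\frac\pi3\le\vartheta\le\frac{2\pi}3$. Such
  vectors are shortest in the lattice that they generate. A hexagonal
  sublattice is generated by six pairs for each of the two extreme
  angles. Any other well-rounded sublattice is generated by four pairs,
  none of which has an extreme angle.

  The number $1+v/w$ has argument $\vartheta/2$. It is thus a positive
  rational multiple of a unique $p+qJ$ with coprime $p,q\in\NN$, and
  \[
    v=(p+qJ)y,\qquad w=(p-qJ)y
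  \]
  for a unique non-zero $y\in\Gam_{p,q}$. The condition on $\vartheta$
  becomes $\alpha_0\le q/p\le3\alpha_0$ with $\alpha_0=1/\sqrt{3d}$, and
  every such triple $(p,q,y)$ gives a pair. The index of $\ZZ v+\ZZ w$ is
  $\IM(v\bar w)/\sqrt d=2pq|y|^2$. Consequently,
  \begin{equation}\label{eq:shapes}
    \Phi(s)+H(s)=\frac14\sideset{}{^{(\alpha_0)}}\sum_{\gcd(p,q)=1}
    (2pq)^{-s}Z_{\Gam_{p,q}}(s),
  \end{equation}
  where $H$ accounts for the fact that the right-hand side counts
  hexagonal sublattices with weight $\frac32$. Explicitly,
  $H(s)=\frac1{12}(2p_0q_0)^{-s}Z_{\Gam_{p_0,q_0}}(s)$ if
  $\alpha_0=q_0/p_0$ in lowest terms, and $H=0$ if $\alpha_0$ is
  irrational.

  Split the sum into classes according to the coprime divisors
  $k=\gcd(p,N)$ and $\ell=\gcd(q,N)$ of $N$. On each class,
  $\Gam_{p,q}=\Gam_{k,\ell}$. By M\"obius inversion, the weighted sum of
  $(pq)^{-s}$ over the class is
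  \begin{equation}\label{eq:class}
    \frac1{\zeta_N(2s)}\sum_{k\mid k'\mid N}\ \sum_{\ell\mid\ell'\mid N}
    \mu(k'/k)\,\mu(\ell'/\ell)\,(k'\ell')^{-s}\,W_{\alpha_0k'/\ell'}(s).
  \end{equation}
  The factor $(2k'\ell')^{-s}$ is absorbed by scaling $\Gam_{k,\ell}$ by
  $\sqrt{2k'\ell'}$.
\end{proof}

\section{The Dirichlet series of a sector}\label{sec:sector}

Fix $\alpha>0$ with $\alpha^2\in\QQ$, and write $\beta=3\alpha$ and
$W=W_\alpha$. Let $\psi(u)=u-[u]-\frac12$ for $u\notin\ZZ$ and
$\psi(u)=0$ for $u\in\ZZ$. As $\alpha$ is rational or quadratic, we have
\begin{equation}\label{eq:dioph}
  |\alpha-q/p|\gg p^{-2}\ \text{ unless }q/p=\alpha,\qquad\text{and}
  \qquad\sum_{p\le P}\psi(\alpha p)\ll\log2P .
\end{equation}
The second estimate is due to Ostrowski~\cite{Ost} in the quadratic case.
In the rational case, the sum over a period vanishes. The same
statements hold for $\beta$.

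\subsection{Analytic continuation}

Let $h$ be the indicator function of $[\log\alpha,\log\beta]$, with the
value $\frac12$ at the end points, and put $f(u)=h(\log u)u^{-s}$. Euler
summation over $q$ gives, for $\sigma>1$,
\begin{equation}\label{eq:euler}
\begin{split}
  \sum_{p,q\in\NN}\frac{f(q/p)}{p^{2s}}
  ={}&\zeta(2s-1)\int_0^\infty f(u)\dd u\\
  &+\sum_{p\in\NN}\frac1{p^{2s}}\biggl(\frac{\psi(\alpha p)}{\alpha^s}
   -\frac{\psi(\beta p)}{\beta^s}+\int_0^\infty\psi(pu)f'(u)\dd u\biggr),
\end{split}
\end{equation}
where $f'$ is the derivative away from the two jumps. The left-hand side
is $W(s)$. Integration by parts shows that the last integral is
$\OO(1/p)$, locally uniformly in $s$. In view of Eq.~\eqref{eq:dioph},
$W$ is therefore holomorphic for $\sigma>0$, except for a simple pole at
$s=1$ with residue $\frac12\log3$.

To estimate $W$ for large $t$, we smooth the boundary of the sector. Fix
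an even $\varphi\in C_c^\infty(-1,1)$ with integral $1$, and write
$\widehat\varphi(\nu)=\int\varphi(v)e^{-\ii\nu v}\dd v$. Note that
$\widehat h(\nu)\ll(1+|\nu|)^{-1}$.

\begin{lemma}\label{lem:rep}
  Let $U=T^{99/100}$. For $\frac13\le\sigma\le2$ and $T\le t\le2T$,
  \[
    W(s)=\frac1{2\pi}\int_{-T/2}^{T/2}\widehat h(\nu)\,
    \widehat\varphi(\nu/U)\,\zeta(s+\ii\nu)\,\zeta(s-\ii\nu)\dd\nu
    +\OO\bigl(T^{1/50}(1+T^{1/2-\sigma})\bigr).
  \]
\end{lemma}

\begin{proof}
  Let $h_U$ be the convolution of $h$ with $U\varphi(U\,\cdot)$, and put
  $W^*(s)=\sum_{p,q}h_U(\log\frac qp)(pq)^{-s}$. For $\sigma>1$, Fourier
  inversion shows that $W^*(s)$ equals the main term with the integral
  extended to the real line. The integrand has poles only at
  $\nu=\pm(t+\ii(1-\sigma))$. Without crossing them, we move the part
  $\nu\ge T/2$ of the path up to $\IM\nu=1$ and the part $\nu\le-T/2$
  down to $\IM\nu=-1$, adding two vertical segments. This continues
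  $W^*$ to $\sigma>0$ in our range of $t$. The new parts of the path
  contribute $\OO(1)$, because $\widehat\varphi$ decays rapidly in
  horizontal strips.

  The difference $W-W^*$ is given by Eq.~\eqref{eq:euler} with
  $f(u)=(h-h_U)(\log u)u^{-s}$. This function has the same jumps as
  before, is supported within $\OO(1/U)$ of $\alpha$ and $\beta$, and
  satisfies $f^{(j)}\ll T^j$ for $j\le2$. Since $\zeta(2s-1)\ll T^{5/6}$,
  the first term is $\OO(1)$. Put $P=T^{3/2}$, so that
  $P^{-2\sigma}\le1/T$. We have $\int\psi(pu)f'(u)\dd u\ll T^2/(Up)$.
  Together with Eq.~\eqref{eq:dioph} and partial summation, this bounds
  the terms with $p>P$ by
  $\OO\bigl((T\log T+T^2/U)P^{-2\sigma}\bigr)=\OO(T/U)$.

  It remains to consider $S(u)=\sum_{p\le P}\psi(pu)p^{-2s}$. Call $u$
  \emph{good} if, for each $p\le P$, the distance from $pu$ to $\ZZ$ is
  either zero or at least $T^{-6}$. Both $\alpha$ and $\beta$ are good.
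  The other $u$ in the support of $f$ form a set of measure
  $\OO(PT^{-6})$, and they contribute $\OO(P^2T^{-5})=\OO(1)$ to
  $\int Sf'$. For good $u$, we can cut the Fourier series of $\psi$ at
  frequency $T^8$, with a total error $\OO(1)$ in $S(u)$. Van der
  Corput's second derivative test~\cite[Thm.~5.9]{Tit} gives, for any
  real $\theta$ and $1\le B\le B'\le\min(2B,P)$,
  \[
    \sum_{B\le p\le B'}e^{2\pi\ii\theta p}p^{-2s}
    \ll B^{-2\sigma}\min\bigl(B,\,T^{1/2}+BT^{-1/2}\bigr)
    \ll1+T^{1/2-\sigma}.
  \]
  Hence $S(u)\ll(1+T^{1/2-\sigma})\log^2T$ for good $u$. As
  $\int|f'|\ll T/U$, the lemma follows.
\end{proof}

Insert the bound $\zeta(\frac12+\ii t)\ll t^{1/6+\eps}$, its consequences
by convexity, and the bound for $Z_\Lam$ in Eq.~\eqref{eq:epstein}. For
$t\ge2$, we obtain
\begin{equation}\label{eq:pointwise}
  W(\tfrac12+\ii t)\ll t^{1/3+\eps}\qquad\text{and}\qquad
  G(s),\,H(s)\ll t^{17/20}\quad(0.495\le\sigma\le2).
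\end{equation}

\subsection{The mean square on the critical line}

Here, we count the points of the sector directly. We shall use the
estimate
\begin{equation}\label{eq:farey}
  \sum_{m,m'\asymp A}\ \sum_{p,p'\asymp B}\frac1{1+|mp'-m'p|}
  \ll AB\log2AB\qquad(A,B\ge1),
\end{equation}
where all variables are positive integers. To prove it, assume $A\le B$
by symmetry. If $m,m'$ are fixed and $g=\gcd(m,m')$, then $mp'-m'p$ is a
multiple of $g$ of size $\OO(AB)$, and it takes each value $\OO(Bg/A)$
times. The inner sum is thus $\ll(g+\log2AB)B/A$, and
$\sum_{m,m'}g\ll A^2\log2A$.

\begin{lemma}\label{lem:W2}
  On the line $\sigma=\frac12$, one has $\|W\|_2\ll\log T$.
\end{lemma}

\begin{proof}
  Write $W(s)=\sum w(n)n^{-s}$ and
  $\Delta(y)=\sum_{n\le y}w(n)-\frac y2\log3$ for $y>0$. An interval
  $[u,v]$ contains $v-u+\psi(u)-\psi(v)$ integers if its end points have
  weight $\frac12$. For non-integral $y\ge2$, apply this to
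  $\alpha p\le q\le\min(\beta p,y/p)$ and sum over
  $p\le\sqrt{y/\alpha}$. The length of this interval is a continuous
  function of $p\in[0,\sqrt{y/\alpha}\,]$ which vanishes at both ends,
  and whose derivative has size and variation $\OO(1)$. Its sum thus
  differs by $\OO(1)$ from its integral $\frac y2\log3$. With
  Eq.~\eqref{eq:dioph}, we find
  \begin{equation}\label{eq:Delta}
    \Delta(y)=-\sum_{p\in I(y)}\psi(y/p)+\OO(\log y),\qquad
    I(y)=\bigl(\sqrt{y/\beta},\sqrt{y/\alpha}\,\bigr].
  \end{equation}
  Van der Corput's classical estimate for such sums~\cite[Ch.~4]{GK}
  gives $\Delta(y)\ll y^{1/3}$. Hence
  $W(s)/s=\int_0^\infty\Delta(y)y^{-s-1}\dd y$ for $\frac13<\sigma<1$.

  As in Gallagher's lemma~\cite{Gal}, put $\rho=e^{1/T}$ and
  $D(y)=\Delta(\rho y)-\Delta(y)$. The transform of $D$ is
  $(\rho^s-1)W(s)/s$, and $|\rho^s-1|\gg1$ for $T\le t\le2T$. So
  Plancherel's theorem gives
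  \begin{equation}\label{eq:gall}
    \|W\|_2^2\ll T\int_0^\infty D(y)^2y^{-2}\dd y .
  \end{equation}
  For $y\le T$, the interval $(y,\rho y]$ contains at most two integers.
  This range thus contributes $\ll1+\sum_{n\le2T}w(n)^2/n\ll\log^2T$, by
  Eq.~\eqref{eq:farey} with $A=B$.

  Now let $B\ge\sqrt T$, and write $|\cdot|_B$ for the root mean square
  over $B^2\le y\le4B^2$. For $|z_{m,p}|\le1$, $A\ge1$ and
  $1\le\tau\le2$, we have
  \begin{equation}\label{eq:sieve}
    \Bigl|\sum_{A\le m<2A}\ \sum_{p\in I(y)}z_{m,p}\,
    e^{2\pi\ii m\tau y/p}\Bigr|_B^2\ll AB\log2AB .
  \end{equation}
  Indeed, expand the square. The $y$ with $p,p'\in I(y)$ form an
  interval, so that each term has mean $\ll(1+|mp'-m'p|)^{-1}$, and
  Eq.~\eqref{eq:farey} applies.

  Insert the Fourier series of $\psi$ into Eq.~\eqref{eq:Delta}. By
  Eq.~\eqref{eq:sieve}, the frequencies $A\le|m|<2A$ contribute a
  function of norm $\ll A^{-1}(AB\log2AB)^{1/2}$. Summation over the
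  powers $A$ of $2$ gives $|\Delta|_B^2\ll B\log B$, and hence
  $|D|_B^2\ll B\log B$. For $B\le T$, we can do better. The sets
  $I(y)$ and $I(\rho y)$ then differ by $\OO(1)$ integers, so
  \[
    D(y)=\sum_{p\in I(y)}\bigl(\psi(y/p)-\psi(\rho y/p)\bigr)+\OO(\log B).
  \]
  We treat the frequencies with $A>T/B$ as before. For the others, we use
  \[
    \frac{e^{2\pi\ii m\rho y/p}-e^{2\pi\ii my/p}}{2\pi\ii m}
    =\frac yp\int_1^\rho e^{2\pi\ii m\tau y/p}\dd\tau ,
  \]
  which leads to the norm bound $(B/T)(AB\log2AB)^{1/2}$. Altogether,
  \[
    |D|_B^2\ll\min(B,B^2/T)\log B+\log^2B\qquad(B\ge\sqrt T).
  \]
  The range $y\ge T$ thus contributes
  $\ll T\sum_BB^{-2}|D|_B^2\ll\log^2T$ to Eq.~\eqref{eq:gall}, where $B$
  runs through the numbers $2^j\sqrt T$ with $j\ge0$.
\end{proof}

\section{The asymptotic formula}\label{sec:asym}

By Proposition~\ref{prop:gen}, $\Phi$ is holomorphic on
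$\{\sigma\ge\frac12\}$ except for a pole of order at most $2$ at $s=1$.
We define $c_1$ and $c_2$ by
\[
  \frac{\Phi(s)}s=\frac{c_1}{(s-1)^2}+\frac{c_2}{s-1}+\OO(1)
  \qquad(s\to1),
\]
and then $E(x)$, for all $x>0$, by Eq.~\eqref{eq:E}.

\begin{theorem}\label{thm:main}
  For every rational planar lattice $\Gam$ and $x\ge2$, one has
  \[
    A_\Gam(x)=c_1x\log x+c_2x+\OO\bigl(x^{1/2}\log^3x\bigr).
  \]
  If $\Gam$ is scaled as in Section~\ref{sec:geo} and $d=\prod_rr^{e_r}$
  is the prime factorisation of its discriminant, then
  \[
    c_1=\frac{\eta\log3}{4\pi\sqrt d}\prod_{r>2}
    \Bigl(1+e_r\frac{r-1}{r+1}\Bigr),\qquad
    \eta=\begin{cases}3,&\text{if $\Gam$ is even},\\
    1+\max(1,e_2),&\text{otherwise}.\end{cases}
  \]
\end{theorem}

\begin{proof}
  We first show that $\|\Phi\|_1\ll\log^2T$ on the line
  $\sigma=\frac12$. Let $M$ and $\mathcal B$ be the short Euler product
  and the exceptional set of Lemma~\ref{lem:M}, and consider a term
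  $Z_\Lam(s)W(s)/\zeta_N(2s)$ of Eq.~\eqref{eq:gen}. The
  $t\notin\mathcal B$ contribute $\ll\|MZ_\Lam\|_2\|W\|_2\ll\log^2T$ to
  its norm, by Lemmas~\ref{lem:W2} and~\ref{lem:Z2}. On $\mathcal B$, we
  use $1/\zeta_N(2s)\ll\log T$ and Eq.~\eqref{eq:pointwise}. The
  contribution is
  $\ll T^{1/3+\eps}(T^{-9/10})^{1/2}\|Z_\Lam\|_2\ll1$. Finally,
  $\|H\|_1\ll\log T$ by Lemma~\ref{lem:Z2}.

  By Eq.~\eqref{eq:pointwise}, we can move the line of integration in
  Perron's formula for $\int_0^xA_\Gam$ to $\sigma=\frac12$. This gives
  the absolutely convergent representation
  \begin{equation}\label{eq:perron}
    \int_0^xE(u)\dd u=\frac1{2\pi\ii}\int_{(1/2)}\frac{\Phi(s)}s\,
    \frac{x^{s+1}}{s+1}\dd s .
  \end{equation}
  Since $A_\Gam$ is non-decreasing, $E(x)$ lies between the averages of
  $E$ over $[x-\sqrt x,x]$ and over $[x,x+\sqrt x\,]$, up to
  $\OO(\sqrt x\log x)$. By Eq.~\eqref{eq:perron} and a dyadic
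  decomposition, both averages are
  \[
    \ll x^{1/2}\int_{(1/2)}|\Phi(s)|
    \min\Bigl(\frac1{|s|},\frac{\sqrt x}{|s|^2}\Bigr)|\mathrm ds|
    \ll x^{1/2}\log^3x .
  \]

  It remains to compute $c_1$. The residue of the
  function~\eqref{eq:class} at $s=1$ is $\frac12\log3$ times the density
  of the class in $\NN^2$. The residue of $Z_{\Gam_{p,q}}$ is
  $\pi[\Gam_{p,q}:\Gam]/\sqrt d$. So Eq.~\eqref{eq:shapes} yields
  \[
    c_1=\frac18\cdot\frac{\log3}2\cdot\frac\pi{\sqrt d}\cdot
    \frac6{\pi^2}\prod_{r\mid N}m_r ,
  \]
  where $m_r$ is the mean of the $r$-part of $[\Gam_{p,q}:\Gam]$ over all
  coprime pairs. Among these pairs, the proportion with $r^j\mid p$ is
  $r^{1-j}/(r+1)$ for $j\ge1$, and the proportion with $pq$ odd is
  $\frac13$. We now apply Lemma~\ref{lem:index}. For odd $r$, the
  $r$-part is $\gcd(p,r^{e_r})$, whence
  \[
    m_r=1+\sum_{j=1}^{e_r}(r^j-r^{j-1})\frac{r^{1-j}}{r+1}
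    =1+e_r\frac{r-1}{r+1}.
  \]
  If $\Gam$ is even, then $d\equiv3\bmod4$, and the $2$-part is $4$ for
  odd $pq$ and $1$ otherwise. If $\Gam$ is not even and $d$ is odd, these
  values are $2$ and $1$. If $d$ is even, the $2$-part is $1$ for odd $p$
  and $\gcd(2p,2^{e_2})$ for even $p$. In the three cases, $m_2$ equals
  $2$, $\frac43$ and $\frac23(e_2+1)$. Thus $m_2=\frac23\eta$, as
  required.
\end{proof}

For the square and the hexagonal lattice, we recover the values
$c_1=\frac{\log3}{2\pi}$ and $c_1=\frac{3\sqrt3\log3}{8\pi}$
of~\cite{BSZ}. The second of these is extremal.

\begin{coro}
  Among all rational planar lattices, $c_1$ is maximal precisely for the
  hexagonal ones.
\end{coro}

\begin{proof}
  By Bernoulli's inequality,
  $\bigl(1+e\frac{r-1}{r+1}\bigr)r^{-e/2}\le
  \bigl(\frac{2\sqrt r}{r+1}\bigr)^e\le\frac{\sqrt3}2$ for $r\ge3$ and
  $e\ge1$, with equality only for $r^e=3$. If $\Gam$ is not even, then
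  $4\pi c_1/\log3\le\eta2^{-e_2/2}\le2$. If $\Gam$ is even, then $d\ge3$
  is odd and $4\pi c_1/\log3\le\frac32\sqrt3$. Equality holds only for
  $d=3$, which is the hexagonal case.
\end{proof}

\section{The remainder on average}\label{sec:mean}

\subsection{An approximate functional equation}

Write $\zeta(s)=\chi(s)\zeta(1-s)$, let $\gamma(s)$ be as in
Eq.~\eqref{eq:epstein}, and let $V_j$ be the covolume of $\Lam_j$. Put
\[
  \kappa(s)=2^{2s-1}\gamma(s)\chi(s)^2,\qquad
  G^\vee(s)=\sum_ja_j(2V_j)^{2s-1}Z_{\Lam_j}(s)W_{\alpha_j}(s)
  =\sum_ng^\vee(n)n^{-s}.
\]
Then $|\kappa(s)|\asymp t^{2-4\sigma}$ for large $t$. There is an
$L\in\NN$ such that both $G$ and $G^\vee$ are Dirichlet series over
$n\in L^{-1}\NN$, and the coefficients of each of their terms are
$\OO(n^\eps)$.

A superscript $[Y]$ denotes truncation. In the series for $\zeta$ and
$1/\zeta_N$, we keep the terms $m\le Y$. In $Z_\Lam$, we keep those with
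$|y|^2\le Y$, and in $W_\alpha$ those with $p,q\le Y$. In $G$ and
$G^\vee$, we truncate each factor.

\begin{lemma}\label{lem:afe}
  Uniformly for $\frac13\le\sigma\le\frac25$ and $2\le Y\le T^{1/1000}$,
  \[
    \bigl\|G(s)/\kappa(s)-G^{\vee[Y]}(1-s)\bigr\|_1\ll Y^{-1/10}T^\eps ,
  \]
  and the same holds with $G$ and $G^\vee$ interchanged. Under RH, one
  can replace $\|\cdot\|_1$ by $\|\cdot\|_2$.
\end{lemma}

\begin{proof}
  Let $W=W_{\alpha_j}$. Take a smooth even function $\omega$ of compact
  support that equals $1$ near $0$, and put
  \[
    m(\nu)=\widehat\varphi(\nu/U)\,\omega\bigl(\nu/T^{199/200}\bigr)\,
    \frac{\chi(s+\ii\nu)\chi(s-\ii\nu)}{\chi(s)^2}.
  \]
  Lemma~\ref{lem:rep} and the rapid decay of $\widehat\varphi$ give
  \[
    \frac{W(s)}{\chi(s)^2}=\frac1{2\pi}\int\widehat h(\nu)\,m(\nu)\,
    \zeta(1-s-\ii\nu)\,\zeta(1-s+\ii\nu)\dd\nu+\OO(T^{-1/20}).
  \]
  Replace both factors $\zeta$ by $\zeta^{[Y]}$. Since
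  $\int|\widehat hm|\ll\log T$, Eq.~\eqref{eq:trunc} shows that the error
  is $\OO(Y^{-1/10}T^\eps)$ in the norm $\|\cdot\|_2$, and pointwise
  under RH. The main term becomes
  \begin{equation}\label{eq:dual}
    \sum_{p,q\le Y}(h*\check m)\bigl(\log\tfrac qp\bigr)\,(pq)^{s-1},
  \end{equation}
  where $\check m$ is the inverse Fourier transform of $m$. It is even
  and has integral $m(0)=1$.

  On the support of $m$, the quotient of $\chi$-factors is bounded. By
  Stirling's formula, the first $\nu$-derivative of its logarithm is
  $\OO((1+|\nu|)/T)$, and the $j$th is $\OO_j(T^{1-j})$ for $j\ge2$.
  Hence $m^{(j)}\ll_jT^{-j/200}$ and
  $\check m(v)\ll_jT(T^{1/200}|v|)^{-j}$. In particular, the integral of
  $|\check m|$ over $|v|>T^{-1/400}$ is $\OO(1/T)$. By
  Eq.~\eqref{eq:dioph}, each $u=\log\frac qp$ in the
  sum~\eqref{eq:dual} either is a jump of $h$ or has distance
  $\gg T^{-1/500}$ from both jumps. In either case,
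  $h(u+v)+h(u-v)=2h(u)$ for $|v|\le T^{-1/400}$. Thus
  $(h*\check m)(u)=h(u)+\OO(1/T)$, and we have proved
  \[
    \bigl\|W(s)/\chi(s)^2-W^{[Y]}(1-s)\bigr\|_2\ll Y^{-1/10}T^\eps ,
  \]
  with a pointwise bound under RH. The case $Y=2$ shows that
  $W(s)/\chi(s)^2$ is $\OO(T^\eps)$ in the same sense. By
  Eq.~\eqref{eq:epstein},
  \[
    \frac{G(s)}{\kappa(s)}=\sum_ja_j(2V_j)^{1-2s}Z_{\Lam_j}(1-s)
    \frac{W_{\alpha_j}(s)}{\chi(s)^2},\qquad
    \frac{G^\vee(s)}{\kappa(s)}=\sum_ja_jZ_{\Lam_j}(1-s)
    \frac{W_{\alpha_j}(s)}{\chi(s)^2}.
  \]
  The claims now follow from Eq.~\eqref{eq:trunc} for $Z_{\Lam_j}$ and
  H\"older's inequality.
\end{proof}

\subsection{Unconditional bounds}

The second part of the next proof follows the classical treatment of the
divisor problems in~\cite[Ch.~XII]{Tit}. In addition, we have to exclude
that the terms of $G$ cancel.

\begin{theorem}\label{thm:uncond}
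  For every rational planar lattice, there is a $c>0$ such that
  \[
    \int_1^XE(x)^2\dd x\ll X^2e^{-c\sqrt{\log X}},\qquad\text{while}
    \qquad\limsup_{X\to\infty}X^{-7/4}\int_1^XE(x)^2\dd x>0 .
  \]
  In particular, $E(x)=o(x^{1/2})$ outside a set of density zero, and
  $E(x)$ is not $o(x^{3/8})$.
\end{theorem}

\begin{proof}
  By the classical zero-free region, there is a $c_0>0$ such that
  $1/\zeta_N(2s)\ll\log T_0$ for $|t|\le T_0$ and
  $\sigma\ge\sigma_0=\frac12-c_0/\log T_0$. Choose $T_0$ with
  $2\log^2T_0=c_0\log X$, so that $X^{\sigma_0}=X^{1/2}T_0^{-2}$. We
  deform the path in Eq.~\eqref{eq:perron} and apply
  Lemma~\ref{lem:planch} with $R(s)=\Phi(s)/s$ and $\sigma_1=\frac12$. By
  Eq.~\eqref{eq:pointwise}, the integral over $\mathcal C_0$ is
  $\OO(X^{1/2}T_0^{-1/8})$. On the line $\sigma=\frac12$,
  Eq.~\eqref{eq:pointwise} and Lemma~\ref{lem:Z2} give
  $\|\Phi\|_2\ll T^{1/3+\eps}$. Hence $\int_X^{2X}E^2\ll X^2T_0^{-1/4}$,
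  which implies the upper bound.

  For the lower bound, let $\frac13\le\sigma\le\frac25$ and
  $Y=T^{1/1000}$. Suppose that $F\in\{G,G^\vee\}$ has a non-zero
  coefficient $f(n_0)$. For large $T$, truncation does not affect it, and
  \[
    \frac1T\int_T^{2T}F^{[Y]}(1-s)\,n_0^{-\ii t}\dd t
    =f(n_0)\,n_0^{\sigma-1}+\OO(Y^4/T).
  \]
  Thus $\|F^{[Y]}(1-s)\|_1\gg1$. This applies to $F=G$, because $c_1>0$.
  Lemma~\ref{lem:afe} then shows that $G^\vee$ does not vanish
  identically. So it also applies to $F=G^\vee$, and Lemma~\ref{lem:afe}
  gives $\|G\|_1\gg T^{2-4\sigma}$. Now $G=\zeta_N(2s)(\Phi+H)$, where
  $\|\zeta_N(2s)\|_2\ll1$ and $\|H\|_2\ll T^{1-2\sigma+\eps}$. By the
  Cauchy--Schwarz inequality, $\|\Phi\|_2\gg T^{2-4\sigma}$ for all
  $T\ge T_1$, say, uniformly in $\sigma$.

  Assume that $\int_1^XE^2=o(X^{7/4})$. The identity
  $\Phi(s)/s=\int_0^\infty E(x)x^{-s-1}\dd x$, which holds for
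  $\frac12<\sigma<1$, then extends to $\sigma>\frac38$. As
  $\sigma\downarrow\frac38$, Plancherel's theorem gives
  \[
    \int_0^\infty E(x)^2x^{-2\sigma-1}\dd x
    \gg\sum_{T=2^j\ge T_1}T^{3-8\sigma}\gg(\sigma-\tfrac38)^{-1}.
  \]
  By our assumption and partial integration, the left-hand side is
  $o\bigl((\sigma-\frac38)^{-1}\bigr)$. This is a contradiction.
\end{proof}

\subsection{The mean square under the Riemann hypothesis}

For rational $\lambda>0$, put
\[
  b(\lambda)=\sum_{\gcd(m,N)=1}\frac{\mu(m)}{m^2}\,g^\vee(\lambda m^2),
\]
where $g^\vee$ is zero outside $L^{-1}\NN$.

\begin{theorem}\label{thm:RH}
  Assume RH. For every rational planar lattice, as $X\to\infty$,
  \[
    \int_1^XE(x)^2\dd x\sim C_\Gam X^{7/4},\qquad\text{where}\quad
    0<C_\Gam=\frac1{14\pi^2}\sum_\lambda\frac{b(\lambda)^2}{\lambda^{5/4}}
    <\infty .
  \]
\end{theorem}

\begin{proof}
  Put $T_0=X^{1/100}$, $Y=T_0^{1/1000}$, $\sigma_0=\frac13$ and
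  $\sigma_1=\frac38+10^{-7}$. With the Bessel function $J_0$, define the
  finite sums
  \begin{align*}
    B_Y(s)&=G^{\vee[Y]}(1-s)\,(1/\zeta_N)^{[Y]}(2s)
      =\sum_\lambda b_Y(\lambda)\lambda^{s-1},\\
    P_Y(x)&=\sum_\lambda b_Y(\lambda)\,(x/\lambda)^{1/2}
      J_0\bigl(8\pi(\lambda x)^{1/4}\bigr).
  \end{align*}
  For $\frac38<\sigma<\frac12$, the Mellin transform of $J_0$ gives
  \[
    \int_0^\infty P_Y(x)x^{-s-1}\dd x=K(s)B_Y(s),\qquad
    K(s)=\frac{(4\pi)^{4s}}{8\pi^2}\,\frac{\Gamma(1-2s)}{\Gamma(2s)} .
  \]
  By Stirling's formula, both $K(s)$ and $\kappa(s)/s$ are of the form
  $t^{-1}(t/2\pi)^{2-4s}e^{4\ii t}\bigl(1+\OO(1/t)\bigr)$ as
  $t\to\infty$.

  We compare $E$ with $P_Y$. Under RH, $\Phi$ is holomorphic for
  $\frac13\le\sigma\le\frac12$. In this strip, $\zeta(s)\ll
  t^{1/2-\sigma+\eps}$ and $1/\zeta_N(2s)\ll t^\eps$ for $t\ge2$. So
  Lemma~\ref{lem:rep} and Eq.~\eqref{eq:epstein} give
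  $\Phi(s)\ll t^{2-3\sigma+1/40}$, and the line in Eq.~\eqref{eq:perron}
  can be moved to $\sigma_1$. We may therefore apply
  Lemma~\ref{lem:planch} to $f=E-P_Y$ and
  \[
    R(s)=\Phi(s)/s-K(s)B_Y(s).
  \]
  On $\mathcal C_0$, we have $R(s)\ll Y^4(1+|t|)^{1-3\sigma+1/40}$. The
  integral over $\mathcal C_0$ is thus
  $\ll X^{1/3}T_0^2+X^{\sigma_1}T_0^{-1/20}$. For $\sigma=\sigma_1$ and
  $T\ge T_0$, we combine Lemma~\ref{lem:afe}, the bound
  $\|G/\kappa\|_2\ll T^\eps$ that it implies, the approximation to
  $1/\zeta_N$ stated after Eq.~\eqref{eq:trunc}, and
  $\|H/\kappa\|_2\ll T^{-1/5}$. The result is
  $\|\Phi/\kappa-B_Y\|_2\ll Y^{-1/10}T^\eps$, and hence
  \[
    \int_T^{2T}|R(\sigma_1+\ii t)|^2\dd t\ll Y^{-1/5}T^{3-8\sigma_1+\eps}.
  \]
  For small $\eps$, this can be summed over $T=2^jT_0$. As
  $X^{2\sigma_1}Y^{-1/5}=o(X^{3/4})$, we arrive at
  \begin{equation}\label{eq:approx}
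    \int_X^{2X}\bigl(E(x)-P_Y(x)\bigr)^2\dd x=o(X^{7/4}).
  \end{equation}

  The asymptotic expansion of $J_0$ shows that
  \[
    P_Y(x)=\frac{x^{3/8}}{2\pi}\sum_\lambda
    \frac{b_Y(\lambda)}{\lambda^{5/8}}
    \cos\Bigl(8\pi(\lambda x)^{1/4}-\frac\pi4\Bigr)+\OO(Y^{20}x^{1/8}).
  \]
  The $\lambda$ that occur have numerators and denominators $\OO(Y^3)$,
  so their fourth roots are $\gg Y^{-10}$ apart. We square, and
  integrate the oscillating terms by parts, to obtain
  \begin{equation}\label{eq:PY}
    \int_X^{2X}P_Y(x)^2\dd x=\frac1{8\pi^2}\sum_\lambda
    \frac{b_Y(\lambda)^2}{\lambda^{5/4}}\int_X^{2X}x^{3/4}\dd x
    +\OO(Y^{100}X^{3/2}).
  \end{equation}
  For given $\lambda$, the pairs $(n,m)\in L^{-1}\NN\times\NN$ with
  $n=\lambda m^2$ are $(n_0j^2,m_0j)$ with $j\in\NN$, where $(n_0,m_0)$
  is the smallest one. Hence $b_Y(\lambda)\to b(\lambda)$ as
  $Y\to\infty$, and, uniformly in $Y$,
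  \[
    b_Y(\lambda)\lambda^{-5/8}\ll\sum_{n=\lambda m^2}n^{-3/5}m^{-3/4}
    \ll n_0^{-3/5}m_0^{-3/4}.
  \]
  This majorant is square summable. By dominated convergence, the sum in
  Eq.~\eqref{eq:PY} tends to the finite limit $14\pi^2C_\Gam$. The
  asymptotic formula now follows from Eqs.~\eqref{eq:approx}
  and~\eqref{eq:PY} by summation over dyadic intervals, and $C_\Gam>0$ by
  Theorem~\ref{thm:uncond}.
\end{proof}

\appendix

\section{Tools from analytic number theory}\label{app:ana}

Let $\frac35\le\sigma\le\frac45$, $|\nu|\le T/2$ and
$2\le Y\le T^{1/1000}$. For a rational planar lattice $\Lam$, one has
\begin{equation}\label{eq:trunc}
  \bigl\|\zeta(s+\ii\nu)-\zeta^{[Y]}(s+\ii\nu)\bigr\|_4+
  \bigl\|Z_\Lam-Z_\Lam^{[Y]}\bigr\|_2\ll Y^{-1/10}T^\eps .
\end{equation}
To see this, express the truncated series by Perron's formula with an
integral of height $T/4$, and move the argument of the zeta function to
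the critical line. The pole of the kernel gives the function itself. By
Minkowski's inequality, the new integral has norm
$\ll Y^{1/2-\sigma}T^\eps$, in view of the fourth moment of
$\zeta$~\cite[Ch.~VII]{Tit} and Lemma~\ref{lem:Z2}. The horizontal
segments are negligible by the convexity bound. Under RH, both $\zeta$
and $1/\zeta_N$ are $\OO(t^\eps)$ for $\sigma\ge\frac12+\eps$ and
$t\ge2$; see~\cite[Ch.~XIV]{Tit}. The same argument then shows that they
differ from their truncations by $\OO(Y^{-1/10}T^\eps)$ pointwise. The
case $Y=2$ shows that all these functions, and hence all their
truncations, are $\OO(T^\eps)$ in the respective norms.

\begin{lemma}\label{lem:M}
  Let $M(s)=\prod_r(1-r^{-2s})$, where $r$ runs through the primes up to
  $\sqrt{\log T}$. There is a set $\mathcal B$ of measure
  $\OO(T^{1/10})$ such that $1/\zeta_N(2s)\ll|M(s)|$ for
  $\sigma=\frac12$ and $t\in[T,2T]\setminus\mathcal B$.
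\end{lemma}

\begin{proof}
  We use the following case of a lemma of Granville and
  Soundararajan~\cite[Lemma~2.1]{GS}. If $y\ge2$, $\tau\ge y+3$, and
  $\zeta(z)\ne0$ for $\RE z>0.99$ and $|\IM z-\tau|\le y+2$, then
  \[
    \log\zeta(1+\ii\tau)=\sum_{r\le y\text{ prime}}r^{-1-\ii\tau}
    +\OO\bigl(1+y^{-1/100}\log^2y\,\log\tau\bigr).
  \]
  Take $\tau=2t$ and $y=(\log T)^{200}$. By Ingham's density
  theorem~\cite[Ch.~IX]{Tit}, there are $\OO(T^{1/20})$ zeros with
  $\RE z>0.99$ and $|\IM z|\le5T$. So the hypothesis fails only on a set
  of measure $\OO(T^{1/10})$. The error term is bounded, and so is the
  sum of $1/r$ over the primes between $\sqrt{\log T}$ and $y$.
\end{proof}

\begin{lemma}\label{lem:planch}
  Let $0<\sigma_0<\sigma_1<1$. Let $\mathcal C_0$ be the polygonal path
  through $\sigma_1-\ii T_0$, $\sigma_0-\ii T_0$, $\sigma_0+\ii T_0$ and
  $\sigma_1+\ii T_0$, and let $\mathcal C$ be its extension by the two
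  half-lines $\sigma=\sigma_1$, $|t|\ge T_0$. If $R$ is square integrable
  on $\mathcal C$ and
  $\int_0^xf=\frac1{2\pi\ii}\int_{\mathcal C}R(s)\frac{x^{s+1}}{s+1}\dd s$
  for all $x>0$, then
  \[
    \frac1X\int_X^{2X}|f(x)|^2\dd x\ll
    \Bigl(\int_{\mathcal C_0}|R(s)|X^\sigma|\mathrm ds|\Bigr)^2
    +X^{2\sigma_1}\int_{|t|\ge T_0}|R(\sigma_1+\ii t)|^2\dd t .
  \]
\end{lemma}

\begin{proof}
  Cut the half-lines at height $T$ and differentiate with respect to $x$.
  By Plancherel's theorem, their contribution converges in
  $L^2(x^{-2\sigma_1-1}\mathrm dx)$ as $T\to\infty$, and the limit has
  squared norm $\frac1{2\pi}\int_{|t|\ge T_0}|R|^2\dd t$. Almost
  everywhere, $f$ is the sum of this limit and
  $\frac1{2\pi\ii}\int_{\mathcal C_0}R(s)x^s\dd s$.
\end{proof}

\section{A mean value of Epstein's zeta function}\label{app:epst}

If $\Lam$ is a planar lattice of covolume $V$, then $Z_\Lam$ is
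holomorphic in $\CC$ apart from a simple pole at $s=1$ with residue
$\pi/V$. Since $\Lam$ is similar to its dual, the functional equation and
the convexity bound read
\begin{equation}\label{eq:epstein}
  Z_\Lam(s)=V^{1-2s}\gamma(s)Z_\Lam(1-s),\qquad
  Z_\Lam(s)\ll t^{\max(0,1-\sigma)+\eps}\quad(0\le\sigma\le2,\ t\ge2),
\end{equation}
where $\gamma(s)=\pi^{2s-1}\Gamma(1-s)/\Gamma(s)$. The first bound in the
next lemma is known for all planar lattices~\cite[Thm.~3]{KKL}. We need
to know that the factor $M$ of Lemma~\ref{lem:M} causes no loss.

\begin{lemma}\label{lem:Z2}
  If $\Lam$ is rational and $\sigma=\frac12$, then
  $\|Z_\Lam\|_2\ll\log T$ and $\|MZ_\Lam\|_2\ll\log T$.
\end{lemma}

\begin{proof}
  We prove the second bound; the same argument with $M=1$ gives the
  first. After a similarity, $\Lam$ lies in the ring of integers of an
  imaginary quadratic field. Then $Z_\Lam(s)=\sum z(n)n^{-s}$ with
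  $0\le z(n)\le6\varrho(n)$, where $\varrho(n)$ counts the ideals of norm
  $n$. We recall the classical bound
  $\sum_{n\le u}\varrho(n)^2\ll u\log2u$. The usual derivation of the
  approximate functional equation~\cite[Sec.~5.2]{IK} gives
  \[
    |Z_\Lam(s)|\le2\Bigl|\sum_n\frac{z(n)}{n^s}\,v_s(n)\Bigr|+\OO(1),
    \qquad v_s(u)=\frac1{2\pi\ii}\int_{(2)}\Bigl(\frac V{\pi u}\Bigr)^w
    \frac{\Gamma(s+w)}{\Gamma(s)}\,e^{w^2}\frac{\mathrm dw}w .
  \]
  After differentiation, the lines $\RE w=-\frac14$ and $\RE w=2$ yield
  $uv_s'(u)\ll\min\bigl((u/T)^{1/4},(u/T)^{-2}\bigr)$. By partial
  summation and Minkowski's inequality, it suffices to show that
  \[
    \Bigl\|M(s)\sum_{n\le u}z(n)n^{-s}\Bigr\|_2\ll(1+u/T)\log T
    \qquad(u\ge1).
  \]
  We use the mean value theorem
  $\|\sum c_nn^{-\ii t}\|_2^2\ll\sum|c_n|^2(1+n/T)$ of Montgomery and
  Vaughan. Let $Q$ be the length of the Dirichlet polynomial $M$, so that
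  $\log Q\ll\sqrt{\log T}$.

  The terms with $n\le T/Q$, multiplied by $M$, form a polynomial of
  length at most $T$ with coefficients
  $\ll\varrho_1(n)=\sum_{m^2\mid n}\varrho(n/m^2)$. The function
  $\varrho_1$ is multiplicative, with $\varrho_1(r)=\varrho(r)$ and
  $\varrho_1(r^j)\le(j+1)^2$ for primes $r$. The squared norm is
  therefore
  \[
    \ll\sum_{n\le T}\frac{\varrho_1(n)^2}n
    \ll\prod_{r\le T}\Bigl(1+\frac{\varrho(r)^2}r\Bigr)\ll\log^2T .
  \]
  For the remaining terms, we use $M(s)\ll\log\log T$. Their squared
  norm is
  \[
    \ll(\log\log T)^2\sum_{T/Q<n\le u}\varrho(n)^2
    \Bigl(\frac1n+\frac1T\Bigr)
    \ll(1+u/T)^2(\log\log T)^2(\log T)^{3/2},
  \]
  which is sufficient.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BSZ} M.~Baake, R.~Scharlau and P.~Zeiner, Well-rounded
sublattices of planar lattices, \emph{Acta Arith.} \textbf{166} (2014),
301--334; arXiv:1311.6306.

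\bibitem{BZ} M.~Baake and P.~Zeiner, Geometric enumeration problems for
lattices and embedded $\ZZ$-modules, arXiv:1709.07317.

\bibitem{F1} L.~Fukshansky, On distribution of well-rounded sublattices
of $\ZZ^2$, \emph{J.\ Number Theory} \textbf{128} (2008), 2359--2393.

\bibitem{F2} L.~Fukshansky, Well-rounded zeta-function of planar
arithmetic lattices, \emph{Proc.\ Amer.\ Math.\ Soc.} \textbf{142}
(2014), 369--380.

\bibitem{Gal} P.~X.~Gallagher, A large sieve density estimate near
$\sigma=1$, \emph{Invent.\ Math.} \textbf{11} (1970), 329--339.

\bibitem{GK} S.~W.~Graham and G.~Kolesnik, \emph{Van der Corput's Method
of Exponential Sums}, Cambridge University Press, 1991.

\bibitem{GS} A.~Granville and K.~Soundararajan, Extreme values of
$|\zeta(1+it)|$, arXiv:math/0501232.

\bibitem{IK} H.~Iwaniec and E.~Kowalski, \emph{Analytic Number Theory},
Amer.\ Math.\ Soc., 2004.

\bibitem{KKL} D.~Kelmer, A.~Kontorovich and C.~Lutsko, Norm bounds on
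Eisenstein series, arXiv:2305.15162.

\bibitem{Kue} S.~K\"uhnlein, Well-rounded sublattices, \emph{Int.\ J.\
Number Theory} \textbf{8} (2012), 1133--1144.

\bibitem{Liu} B.~Liu, On a complete written proof of the Generalized
Riemann Hypothesis for Dirichlet $L$-functions, preprint (2026),
arXiv:2611.38136.

\bibitem{Mar} J.~Martinet, \emph{Perfect Lattices in Euclidean Spaces},
Springer, 2003.

\bibitem{McM} C.~T.~McMullen, Minkowski's conjecture, well-rounded
lattices and topological dimension, \emph{J.\ Amer.\ Math.\ Soc.}
\textbf{18} (2005), 711--734.

\bibitem{Ost} A.~Ostrowski, Bemerkungen zur Theorie der Diophantischen
Approximationen, \emph{Abh.\ Math.\ Sem.\ Univ.\ Hamburg} \textbf{1}
(1922), 77--98.

\bibitem{Tit} E.~C.~Titchmarsh, \emph{The Theory of the Riemann
Zeta-Function}, 2nd ed., revised by D.~R.~Heath-Brown, Oxford University
Press, 1986.

\bibitem{Tong} K.-C.~Tong, On divisor problems III, \emph{Acta Math.\
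Sinica} \textbf{6} (1956), 515--541.

\end{thebibliography}

\end{document}
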